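\documentclass[12pt]{amsart}

\usepackage{amssymb, hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\bC{{\mathbb C}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cG{{\mathcal G}}
\newcommand\cS{{\mathcal S}}
\newcommand\cV{{\mathcal V}}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Pic}{Pic}

\numberwithin{equation}{section}

\title[Neutral representations of diagonalizable groups]
{Repr\'esentations neutres des groupes diagonalisables/Neutral
representations of diagonalizable groups}
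\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\noindent
{\sc Rubrique~:} G\'eom\'etrie alg\'ebrique.

\bigskip

\maketitle

\noindent
{\sc R\'esum\'e.} Une repr\'esentation d'un groupe alg\'ebrique est dite
neutre si toute gerbe qui en porte une forme tordue poss\`ede un point
rationnel. Pour les groupes finis, les repr\'esentations fid\`eles neutres
sont connues en dimension au plus $3$. Nous classifions celles des groupes
diagonalisables, en toute dimension et en toute caract\'eristique. Nous en
d\'eduisons, pour tout $d$, la liste des groupes ab\'eliens qui sont $R_d$
au sens de Bresciani et Vistoli.

\bigskip \noindent
{\sc Abstract.} A representation of an algebraic group is called neutral if
every gerbe which carries a twisted form of it has a rational point. For
finite groups, the faithful neutral representations are known in dimension
at most $3$. We classify those of diagonalizable groups, in all dimensions
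and all characteristics. As a consequence, we determine for every $d$ the
abelian groups which are $R_d$ in the sense of Bresciani and Vistoli.

\section{Introduction}
\label{sec:int}

A finite-dimensional representation $V$ of an algebraic group $G$ over
a field $k$ defines a vector bundle $[V/G]$ on the classifying stack $BG$.
A \emph{twisted form} of $V$ over an extension $K/k$ is a pair $(\cG,\cV)$,
consisting of a gerbe over $K$ and a vector bundle on it, which becomes
isomorphic to $(BG,[V/G])$ over an algebraic closure of $K$. Following
Bresciani, Vistoli and Yang (see \cite{BVY, BY}), we call $V$ \emph{neutral}
if $\cG(K) \neq \emptyset$ for every $K$ and every such pair.

This notion comes from the theory of fields of moduli. The models of an
object with automorphism group $G$ over its field of moduli are the rational
points of a gerbe. The representations naturally attached to the object,
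such as its coherent cohomology or its tangent space at a marked point,
yield twisted forms on this gerbe. If one of them is neutral, then the object
is defined over its field of moduli.

One would therefore like to know which representations are neutral. For
faithful representations of finite groups, Bresciani and Yang gave the answer
in dimension at most $3$ (see \cite{BY}). In higher dimensions, sufficient
conditions for finite diagonalizable groups were obtained in \cite{BVY}
and \cite{BY}. We solve the problem for all diagonalizable groups, finite
or not.

So let $G$ be diagonalizable, with character group $A$. For $\chi \in A$,
let $m(\chi)$ be the multiplicity of $\chi$ in $V$. We write $S$ for the
set of weights of $V$, and $\Sigma$ for the group of automorphisms of $A$
which preserve the function $m$; it is finite if $V$ is faithful.
A continuous homomorphism $\rho$ from the absolute Galois group of $K$ to
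$\Sigma$ defines a $K$-form $G_\rho$ of $G$. Each $\chi \in A$ is then
a character of $G_\rho$ over the fixed field $K_\chi$ of its stabilizer,
and hence sends any class $\xi \in H^2(K,G_\rho)$ to a class
$\xi_\chi \in \Br(K_\chi)$. Twisted forms are described by these data:

\begin{proposition}\label{prop:forms}
A gerbe over $K$ carries a twisted form of $V$ if and only if it is
the gerbe of a class $\xi \in H^2(K,G_\rho)$, for some $\rho$, such that
the index of $\xi_\chi$ divides $m(\chi)$ for all $\chi \in S$.
\end{proposition}

This is a routine consequence of the theory of twisted sheaves (compare
\cite{BVY}). It suggests working at one prime $p$ at a time, with the set
\[ S_p = \{ \chi \in S \mid p \text{ does not divide } m(\chi) \} \]
and the $\Sigma$-equivariant linear map
\[ f_p : \bZ_p[S_p] \longrightarrow A \otimes \bZ_p,
\quad [\chi] \longmapsto \chi \otimes 1. \]
Let $\Sigma_p$ denote a Sylow $p$-subgroup of $\Sigma$. Our main result
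reads as follows:

\begin{theorem}\label{thm:main}
For a faithful representation $V$ of a diagonalizable group $G$, these
three assertions are equivalent:

\begin{enumerate}

\item[{\rm (i)}] $V$ is neutral.

\item[{\rm (ii)}] Over any extension $K/k$, every $K$-form of the
$\GL(V)$-variety $\GL(V)/G$ has a $K$-rational point.

\item[{\rm (iii)}] For every prime $p$, the map $f_p$ is surjective and
its kernel has a $\bZ_p$-basis permuted by $\Sigma_p$.

\end{enumerate}
\end{theorem}

Condition (iii) does not involve $k$. It holds automatically at the primes
$p > \dim V$, since then $S_p = S$ and $\Sigma_p$ is trivial. The faithfulness
assumption costs nothing, as no other representation is neutral
(Lemma \ref{lem:gen}).

The equivalence (i)$\Leftrightarrow$(ii) is formal. The implication
(iii)$\Rightarrow$(i) rests on a $p$-local form of Colliot-Th\'el\`ene's
characterization of special tori (see \cite[Thm.~18]{Huruguen} and
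\cite{CS-flasque}). For the converse, one must also show that the weights
of multiplicity divisible by $p$ never help at the prime $p$. We do this by
lowering the indices of the classes $\xi_\chi$ without killing $\xi$.

For cyclic groups, the criterion becomes a list of congruences. Let
$G = \mu_n$, so that $A = \bZ/n$ and $\Sigma \subset (\bZ/n)^\times$.
If $p^e$ is the exact power of $p$ dividing $n$, let $U_p$ be the image and
$\Sigma_p^0$ the kernel of the reduction map
$\Sigma_p \to (\bZ/p^e)^\times$.

\begin{theorem}\label{thm:cyclic}
A faithful representation of $\mu_n$ is neutral if and only if both of
the following hold:

\begin{enumerate}

\item[{\rm (i)}] For each prime $p$ dividing $n$, some element of $S_p$
is prime to $p$ and fixed by $\Sigma_p^0$.

\item[{\rm (ii)}] If $n = 2^e n'$ with $n'$ odd, $e \geq 2$ and
$-1 \in U_2$, then $U_2 = \{ \pm 1 \}$, and some element of $S_2$ is
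fixed by $\Sigma_2$ and congruent to $2^{e-1}$ modulo $2^e$.

\end{enumerate}
\end{theorem}

For instance, the representation of $\mu_4$ with weights $1,3$ is not neutral,
while that with weights $1,2,3$ is. The regular representation of $\mu_8$
is not neutral, for the cohomological reason behind Wang's counterexample
to Grunwald's theorem (see \cite{Wang}).

We now turn to singularities, in characteristic zero. In their extension
of the theorem of D\`ebes and Emsalem \cite{DE} to higher dimensions,
Bresciani and Vistoli call a quotient singularity an \emph{$R$-singularity}
if every rational point which has this singularity geometrically lifts to
a rational point of a resolution. A finite group $G$ is $R_d$ if $V/G$ has
an $R$-singularity at the origin for every faithful representation $V$ of
dimension $d$. A $d$-dimensional variety with a smooth marked point whose
automorphism group is $R_d$ is defined over its field of moduli (see \cite{BV}).

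It is shown in \cite{BV} that groups of order prime to $d!$ are $R_d$.
The $R_2$ groups are classified in \cite{Bresciani}, and the case $d > 2$
is raised in the introduction of \cite{BV}. That paper also asks which groups
fail to be $R_d$, and yet only produce $R$-singularities when they act
without non-zero fixed vectors. We answer both questions for abelian groups.
Those which need more than $d$ generators are vacuously $R_d$, and for
the others we have:

\begin{theorem}\label{thm:Rd}
Let $G = \bZ/n_1 \times \cdots \times \bZ/n_d$, where the $n_i$ are
positive integers with $n_1 \mid n_2 \mid \cdots \mid n_d$.

\begin{enumerate}

\item[{\rm (i)}] $G$ is $R_d$ if and only if $n_d/n_1$ is prime to $d!$.

\item[{\rm (ii)}] Suppose that $G$ is not $R_d$. Then $V/G$ has an
$R$-singularity at the origin for all faithful $d$-dimensional $V$ with
$V^G = 0$, if and only if the order of $G$ is a prime which does not
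divide $d$.

\end{enumerate}
\end{theorem}

These problems remain open for non-abelian groups;
Remark \ref{rem:albert} indicates one source of difficulty.

We prove Proposition \ref{prop:forms} in Section \ref{sec:pp}. Section
\ref{sec:first} contains the equivalence (i)$\Leftrightarrow$(ii) of Theorem
\ref{thm:main}, and reduces the rest to the cohomology of certain tori. These
are studied in Section \ref{sec:tori}, and the argument is finished in
Section \ref{sec:compl}. Theorems \ref{thm:cyclic} and \ref{thm:Rd} are
deduced in Sections \ref{sec:cyclic} and \ref{sec:sing}.

\medskip

\noindent
{\bf Notation and conventions.}
Algebraic groups are affine group schemes of finite type, not necessarily
smooth. Gerbes and cohomology over a field are taken in the fppf topology;
for tori, this is Galois cohomology. The absolute Galois group of $K$ is
$\Gamma_K$. We write $M\{p\}$ for the $p$-primary part of a torsion abelian
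group $M$, and $\bZ_p$ for the ring of $p$-adic integers.

A \emph{permutation module} over $\bZ$ or $\bZ_p$ is a free module having
a basis permuted by the group. A torus is \emph{quasi-trivial} if its
character group is a permutation module; its $H^1$ then vanishes by Shapiro's
lemma and Hilbert's Theorem 90. If a $K$-torus $T$ with character group $R$
is split by a finite Galois extension $L/K$ with group $\Pi$, then
\begin{equation}\label{eqn:ext}
H^1(K,T) = H^1(\Pi,\Hom(R,L^\times)) = \Ext^1_\Pi(R,L^\times).
\end{equation}

\section{Proof of Proposition \ref{prop:forms}}
\label{sec:pp}

Let $H$ be a $K$-group of multiplicative type. The gerbes banded by $H$
are classified by $H^2(K,H)$, and such a gerbe $\cG$ has a $K$-point exactly
when its class $\xi$ is zero (see \cite[IV.3]{Giraud}). The group $H$ acts
on each vector bundle on $\cG$. If $\chi$ is a character of $H$ defined over
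$K$, the bundles on which $H$ acts via $\chi$ are the twisted vector bundles
for the Brauer class $\chi_*(\xi)$. Their ranks are precisely the multiples
of the index of this class (see \cite[\S 3.1]{Lieblich}).

Let $(\cG,\cV)$ be a twisted form of $V$. As $G$ is commutative, $\cG$ is
banded by a $K$-form $H$ of $G$. Over a finite Galois extension which splits
$H$, the bundle $\cV$ is the direct sum of its eigenbundles $\cV_\chi$.
We may identify the character group of $H$ with $A$ in such a way that
$\cV_\chi$ has rank $m(\chi)$. The Galois group permutes the eigenbundles,
and hence acts on $A$ through a homomorphism $\rho : \Gamma_K \to \Sigma$.
Thus $H = G_\rho$. Since $\cV_\chi$ is defined over $K_\chi$, the index of
$\xi_\chi$ divides $m(\chi)$.

In the other direction, let $\cG$ be the gerbe of a class $\xi$ as in the
statement. Pick one $\chi$ in each $\Gamma_K$-orbit of $S$, and a vector
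bundle of weight $\chi$ and rank $m(\chi)$ on $\cG_{K_\chi}$. Let $\cV$ be
the sum of the direct images of these bundles under the finite \'etale maps
$\cG_{K_\chi} \to \cG$. Over an algebraic closure, $\cG$ becomes $BG$, and
$\cV$ becomes a representation in which every $\chi$ has multiplicity
$m(\chi)$. So $(\cG,\cV)$ is a twisted form of $V$.

\section{Proof of Theorem \ref{thm:main}: first steps}
\label{sec:first}

We begin with (i)$\Leftrightarrow$(ii). The frame bundle of a twisted form
$(\cG,\cV)$ is a $\GL(V)$-torsor $X \to \cG$. Geometrically, $X$ is the affine
variety $\GL(V)/G$, and hence $X$ is a $K$-form of this $\GL(V)$-variety.
Conversely, such a form $X$ yields a twisted form of $V$ on the gerbe
$\cG = [X/\GL(V)]$. By Hilbert's Theorem 90, the map $X(K) \to \cG(K)$ is
essentially surjective. The equivalence follows.

Next, we account for the surjectivity of $f_p$. Here $V$ need not be faithful.

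\begin{lemma}\label{lem:gen}
If $V$ is neutral, then $f_p$ is surjective for every prime $p$.
In particular, $V$ is faithful.
\end{lemma}

\begin{proof}
Suppose that $f_p$ is not surjective. By Nakayama's lemma, there is a
surjection $\varphi : A \to \bZ/p$ which vanishes on $S_p$. It is dual to
an embedding $\mu_p \to G$. Choose an extension $K/k$ which admits a central
division algebra of degree $p$, for example a generic cyclic algebra. Let
$\alpha \in H^2(K,\mu_p)$ be its class, and $\xi$ the image of $\alpha$ in
$H^2(K,G)$.

We have $\xi_\chi = \varphi(\chi) \alpha$ for all $\chi \in A$. Thus
$\xi \neq 0$, the class $\xi_\chi$ is zero if $\chi \in S_p$, and its index
divides $p$ in any case. Proposition \ref{prop:forms}, applied with $\rho$
trivial, shows that $V$ is not neutral.

Finally, if all the $f_p$ are surjective, then the finitely generated group
$A/\langle S \rangle$ is trivial, i.e., $V$ is faithful.
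\end{proof}

Until the end of Section \ref{sec:compl}, we may thus assume that all the
$f_p$ are surjective. Fix a prime $p$. The subgroup $A' \subset A$ generated
by $S_p$ has finite index prime to $p$, and sits in an exact sequence of
$\Sigma$-modules
\[ 0 \longrightarrow R \longrightarrow \bZ[S_p] \longrightarrow A'
\longrightarrow 0, \]
where $R \otimes \bZ_p = \Ker(f_p)$. For $\rho : \Gamma_K \to \Sigma$,
let $T_\rho$ be the $K$-torus with character group $R$.

The group $H^2(K,G_\rho)$ is torsion, because $G_\rho$ is the kernel of a
surjective homomorphism of tori. Its $p$-primary part is related to $T_\rho$
as follows:

\begin{lemma}\label{lem:ker}
There is an isomorphism, compatible with extensions of $K$,
\[ H^1(K,T_\rho)\{p\} \simeq
\{ \xi \in H^2(K,G_\rho)\{p\} \mid \xi_\chi = 0
\text{ for all } \chi \in S_p \}. \]
\end{lemma}

\begin{proof}
The above exact sequence is dual to an exact sequence of $K$-groups
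\[ 1 \longrightarrow G'_\rho \longrightarrow P_\rho \longrightarrow T_\rho
\longrightarrow 1, \]
where $P_\rho$ is quasi-trivial. By Shapiro's lemma, it yields an exact sequence
\[ 0 \longrightarrow H^1(K,T_\rho) \longrightarrow H^2(K,G'_\rho)
\longrightarrow \prod_{\chi} \Br(K_\chi), \]
where $\chi$ runs over representatives of the $\Gamma_K$-orbits in $S_p$,
and the last map is induced by these characters.

Let $N$ be the index of $A'$ in $A$. Multiplication by $N$ maps $A$ to $A'$.
So the quotient map $G_\rho \to G'_\rho$ admits a homomorphism in the opposite
direction such that both composites are multiplication by $N$. As $N$ is
prime to $p$, we get $H^2(K,G_\rho)\{p\} \simeq H^2(K,G'_\rho)\{p\}$,
whence the lemma.
\end{proof}

\section{Tori which are special at a prime}
\label{sec:tori}

The next lemma is the $p$-local version of the criterion for a torus to be
special that was mentioned in the introduction; it is implicit in \cite{LMMR}.
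We include a proof, which uses the coflasque resolutions of Colliot-Th\'el\`ene
and Sansuc (see \cite{CS-flasque}). The last step, localization at $p$
followed by the Krull-Schmidt theorem, appears for groups of order $p$
in \cite[\S 4]{BP}.

\begin{lemma}\label{lem:tori}
The groups $H^1(K,T_\rho)\{p\}$ vanish for all $K/k$ and all
$\rho : \Gamma_K \to \Sigma$, if and only if $R \otimes \bZ_p$ is a
permutation $\Sigma_p$-module.
\end{lemma}

\begin{proof}
Assume that $R \otimes \bZ_p$ is a permutation $\Sigma_p$-module. Restriction
to a separable extension of degree prime to $p$ is injective on $p$-primary
parts. So we may suppose that $\Pi = \rho(\Gamma_K)$ is a $p$-group. It is
conjugate to a subgroup of $\Sigma_p$, and hence
$R \otimes \bZ_p \simeq Q \otimes \bZ_p$ for some permutation $\Pi$-lattice
$Q$. Since
\[ \Hom_\Pi(R,Q) \otimes \bZ_p = \Hom_\Pi(R \otimes \bZ_p, Q \otimes \bZ_p), \]
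there is a $\Pi$-map $R \to Q$ which is bijective modulo $p$. Its determinant
$N$ is prime to $p$, and multiplication by $N$ on $T_\rho$ factors through
a quasi-trivial torus. Therefore $N$ kills $H^1(K,T_\rho)$.

Now assume the vanishing, and set $\Pi = \Sigma_p$. Choose an exact sequence
of $\Pi$-lattices
\begin{equation}\label{eqn:cof}
0 \longrightarrow F \longrightarrow Q \longrightarrow R \longrightarrow 0,
\end{equation}
where $Q$ is a permutation lattice and $Q^H \to R^H$ is onto for every subgroup
$H \subset \Pi$. (Take for $Q$ a sum of modules $\bZ[\Pi/H]$, one for each
$H$ and each element of a basis of $R^H$.) Then $H^1(H,F) = 0$ for all $H$.
After adding $\bZ[\Pi]$ to both $F$ and $Q$, we may suppose that $\Pi$ acts
faithfully on $F$.

Let $L$ be the fraction field of the group algebra $k[F]$, let $K = L^\Pi$,
and let $\rho : \Gamma_K \to \Pi$ be the resulting surjection. By
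(\ref{eqn:ext}), the group $H^1(K,T_\rho) = \Ext^1_\Pi(R,L^\times)$ is killed
by the order of $\Pi$. Hence it is zero by assumption.

The ring $k[F]$ is factorial, with unit group $k^\times \times F$. This gives
an exact sequence of $\Pi$-modules
\[ 0 \longrightarrow F \longrightarrow L^\times/k^\times \longrightarrow D
\longrightarrow 0, \]
where $D$ is the permutation module on the prime divisors. It splits, because
$\Ext^1_\Pi(D,F)$ is a product of groups $H^1(H,F)$. So $F$ is a direct
summand of $L^\times$, and $\Ext^1_\Pi(R,F) = 0$. It follows that
(\ref{eqn:cof}) splits, and $R \otimes \bZ_p$ is a direct summand of
$Q \otimes \bZ_p$.

Each module $\bZ_p[\Pi/H]$ is indecomposable: indeed, $\Pi$ is a $p$-group,
and its fixed vectors in $\bF_p[\Pi/H]$ form a line. By the Krull-Schmidt
theorem for $\bZ_p[\Pi]$-lattices (see \cite[Thm.~6.12]{CR}), we conclude
that $R \otimes \bZ_p$ is a sum of such modules.
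\end{proof}

We can now prove (iii)$\Rightarrow$(i). Consider a twisted form of $V$, with
data $(\rho,\xi)$ as in Proposition \ref{prop:forms}, and let $\eta$ be the
$p$-primary component of $\xi$. If $\chi \in S_p$, then the order of
$\xi_\chi$ divides $m(\chi)$, and hence $\eta_\chi = 0$. By Lemmas
\ref{lem:ker} and \ref{lem:tori}, we get $\eta = 0$. This holds for every $p$,
so that $\xi = 0$.

\section{Completion of the proof of Theorem \ref{thm:main}}
\label{sec:compl}

A class provided by Lemmas \ref{lem:ker} and \ref{lem:tori} need not come from
a twisted form of $V$, as the indices of the $\xi_\chi$ may be too large for
$\chi \notin S_p$. The following lemma corrects this. Its proof amounts to
the vanishing of the elementary obstruction of \cite[\S 2.2]{CS-descente}
for a suitable variety.

\begin{lemma}\label{lem:index}
Let $T$ be a $K$-torus, $K_1,\ldots,K_r$ finite separable extensions of $K$,
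and $\alpha_i \in \Br(K_i)$ classes killed by $p$. Then there exists a regular
field extension $K'/K$ such that:

\begin{enumerate}

\item[{\rm (i)}] The index of $\alpha_i$ over $K_i \otimes_K K'$ divides $p$
for all $i$.

\item[{\rm (ii)}] The map $H^1(K,T) \to H^1(K',T)$ is injective.

\end{enumerate}
\end{lemma}

\begin{proof}
Represent $\alpha_i$ by a central simple $K_i$-algebra $B_i$ of degree greater
than $p$, and let $Y_i$ be the variety of right ideals of reduced dimension $p$
in $B_i$. This is a form of a Grassmannian, which has a point over a field
if and only if the index of $B_i$ over that field divides $p$ (see
\cite[Prop.~1.17]{KMRT}). Its Pl\"ucker embedding is a $K_i$-morphism to the
Severi-Brauer variety of an algebra of class $p\alpha_i$ (see \cite{Blanchet}).
As $p\alpha_i = 0$, the positive generator of the geometric Picard group of
$Y_i$ is the class of a divisor $D_i$ defined over $K_i$.

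Let $Y$ be the product of the Weil restrictions of the $Y_i$ to $K$, and let
$K' = K(Y)$. Then $K'/K$ is regular, and (i) holds because $Y_i$ has a point
over $K_i \otimes_K K'$.

To prove (ii), choose a finite Galois extension $L/K$, with group $\Pi$, which
splits $T$, the $K_i$ and all the conjugates of the $B_i$. Then $Y_L$ is
a product of Grassmannians, indexed by the pairs $(i,\sigma)$ where $\sigma$
is a $K$-embedding of $K_i$ in $L$. The corresponding pull-backs
$D_{i,\sigma}$ of the $D_i$ are permuted by $\Pi$, and their classes form
a basis of $\Pic(Y_L)$. So the exact sequence of $\Pi$-modules
\[ 0 \longrightarrow L(Y)^\times/L^\times \longrightarrow \Div(Y_L)
\longrightarrow \Pic(Y_L) \longrightarrow 0 \]
splits. Moreover, $\Div(Y_L)$ is a permutation module, and hence
$\Ext^1_\Pi(\Div(Y_L),L^\times) = 0$ by Hilbert's Theorem 90. It follows that
$\Ext^1_\Pi(L(Y)^\times/L^\times,L^\times) = 0$. Thus $L^\times$ is a direct
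summand of the $\Pi$-module $L(Y)^\times$. Since $L(Y)/K'$ is Galois with group
$\Pi$, we obtain (ii) from (\ref{eqn:ext}).
\end{proof}

We now show (i)$\Rightarrow$(iii). Let $V$ be neutral, so that the $f_p$ are
surjective by Lemma \ref{lem:gen}. Suppose that $\Ker(f_p)$ is not a
permutation $\Sigma_p$-module for some $p$. By Lemma \ref{lem:tori}, there are
$K$ and $\rho$ such that $H^1(K,T_\rho)$ contains an element of order $p$.
By Lemma \ref{lem:ker}, this element corresponds to a class
$\xi \in H^2(K,G_\rho)$ of order $p$, with $\xi_\chi = 0$ for $\chi \in S_p$.

Apply Lemma \ref{lem:index} to $T_\rho$ and the classes $\xi_\chi$, where
$\chi \in S \setminus S_p$. Over the resulting field $K'$, the class $\xi$ is
still non-zero, by Lemma \ref{lem:ker} again. Also, the index of $\xi_\chi$
is $1$ if $\chi \in S_p$, and divides $p$ if $\chi \in S \setminus S_p$.
In both cases it divides $m(\chi)$. Proposition \ref{prop:forms} then yields
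a twisted form of $V$ whose gerbe has no $K'$-point, contrary to our assumption.

\begin{remark}\label{rem:eff}
Condition (iii) can be checked by a finite computation. Indeed, the proof of
Lemma \ref{lem:tori} shows that $\Ker(f_p)$ is a permutation $\Sigma_p$-module
if and only if the sequence (\ref{eqn:cof}) splits, and this is a system of
linear equations over $\bZ$.
\end{remark}

\section{Cyclic groups}
\label{sec:cyclic}

To apply Theorem \ref{thm:main}, we use two standard properties of
permutation modules.

\begin{lemma}\label{lem:perm}
Let $\Pi$ be a finite group, and $f : Q \to M$ a surjection of finitely
generated $\bZ_p[\Pi]$-modules, where $Q$ is a permutation module.

\begin{enumerate}

\item[{\rm (i)}] Assume that $\Ker(f)$ is a permutation module, and let $H$ be
a subgroup of $\Pi$. Then $Q^H \to M^H$ is surjective. Moreover, a class in
$H^1(H,M)$ is zero as soon as it restricts to zero on all cyclic subgroups.

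\item[{\rm (ii)}] Assume that $Q = Q' \oplus Q''$ is a sum of permutation
modules, and that the restriction $f' : Q' \to M$ is surjective with kernel
a permutation module. Then $\Ker(f)$ is a permutation module.

\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $H^1(H,\Ker(f)) = H^1(H,Q) = 0$. This gives the first assertion,
and shows that $H^1(H,M)$ embeds in $H^2(H,\Ker(f))$. The latter is a sum of
groups
\[ H^2(H,\bZ_p[H/H']) \simeq H^2(H',\bZ_p) \simeq \Hom(H',\bQ_p/\bZ_p), \]
where the first isomorphism is given by restriction to $H'$ followed by
a projection. As a character of $H'$ is determined by its restrictions to
cyclic subgroups, the second assertion follows.

(ii) By (i), the map $f'$ is surjective on the invariants of all subgroups.
As $Q''$ is a permutation module, $f \vert_{Q''}$ therefore factors through
$f'$. Hence $\Ker(f) \simeq \Ker(f') \oplus Q''$.
\end{proof}

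\begin{proof}[Proof of Theorem \ref{thm:cyclic}]
If $p$ does not divide $n$, then $\Ker(f_p) = \bZ_p[S_p]$ and there is nothing
to check. So let $p^e$ be the exact power of $p$ dividing $n$, with $e \geq 1$.
Set $M = A \otimes \bZ_p = \bZ/p^e$, $\Pi = \Sigma_p$ and $U = U_p$, and denote
by $\bar\chi \in M$ the image of $\chi \in A$. We must decide when condition
(iii) of Theorem \ref{thm:main} holds at $p$; call this $(*)$.

Assume $(*)$. The $p$-group $\Sigma_p^0$ acts trivially on $M$. By Lemma
\ref{lem:perm} (i), $M$ is generated by the sums over the $\Sigma_p^0$-orbits
in $S_p$. The sum over the orbit $O$ of $\chi$ is $\vert O \vert \, \bar\chi$.
So there is some $\chi \in S_p$, fixed by $\Sigma_p^0$, such that $\bar\chi$ is
a unit. This is condition (i) of the theorem at $p$. From now on we assume it,
and fix such a $\chi$; its $\Pi$-orbit is identified with $U$.

\smallskip
\emph{Case 1: $p$ is odd, or $e = 1$, or $-1 \notin U$.} We show that $(*)$
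holds. The group $U$ is cyclic, because a non-cyclic subgroup of
$(\bZ/2^e)^\times$ contains all the elements of order $2$. Let $N$ be the order
of $U$, and $\sigma$ a generator.

We claim that $\sigma$ is the class of an integer $u$ such that $u^N - 1$ has
$p$-adic valuation exactly $e$. If $N = 1$, take $u = 1 + p^e$. Otherwise, take
any lift $u$; then $w = u^{N/p}$ has order $p$ modulo $p^e$. For odd $p$, this
means that $e \geq 2$ and $w = 1 + c p^{e-1}$ with $c$ prime to $p$. For
$p = 2$, as $-1 \notin U$, it means that $e \geq 3$ and
$w = \pm 1 + c\, 2^{e-1}$ with $c$ odd. In both cases $w^p - 1$ has valuation
$e$, as claimed.

Up to the unit $\bar\chi$, the restriction of $f_p$ to the span of the orbit
of $\chi$ is the ring homomorphism $\bZ_p[U] \to \bZ/p^e$ which sends $\sigma$
to $u$. By the claim,
\[ \bZ_p[U]/(\sigma - u) = \bZ_p/(u^N - 1) = \bZ/p^e. \]
So the kernel is a principal ideal of finite index, and hence is isomorphic to
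$\bZ_p[U]$. Lemma \ref{lem:perm} (ii) yields $(*)$.

\smallskip
\emph{Case 2: $p = 2$, $e \geq 2$ and $U = \{\pm 1\}$.} Here
$M^\Pi = \{ 0, 2^{e-1} \}$. Consider the $\Pi$-orbit $O$ of some $\psi \in S_2$.
If the stabilizer of $\psi$ lies in $\Sigma_2^0$, then $O$ has as many elements
with image $\bar\psi$ as with image $-\bar\psi$, which pair off, and the sum over
$O$ is zero. If not, then $\bar\psi = -\bar\psi$ and the sum is
$\vert O \vert \, \bar\psi$. By Lemma \ref{lem:perm} (i), we see that $(*)$
forces the existence of a $\Pi$-fixed $\psi \in S_2$ with $\bar\psi = 2^{e-1}$.

Conversely, let $\psi$ be such a weight, and let $\{\chi,\chi'\}$ be the orbit
of $\chi$. The span of $[\chi]$, $[\chi']$, $[\psi]$ maps onto $M$, and the
kernel contains
\[ [\chi] + [\chi'], \quad 2^{e-1}[\chi] + [\psi], \quad
2^{e-1}[\chi'] + [\psi]. \]
These vectors are permuted by $\Pi$. Their determinant is $\pm 2^e$, so they
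form a basis of the kernel. Lemma \ref{lem:perm} (ii) yields $(*)$.

\smallskip
\emph{Case 3: $p = 2$ and $U$ strictly contains $\{\pm 1\}$, where $e \geq 2$.}
We show that $(*)$ fails. The group $U$ is not cyclic, since $-1$ is not
a square modulo $4$. So $e \geq 3$, and $U$ contains $E = \{\pm 1, \pm w\}$,
where $w = 1 + 2^{e-1}$. Choose a homomorphism
$c : E \to \{0,2^{e-1}\} = M^E$ with $c(w) \neq 0$, and view it as a cocycle.

For each $g \neq 1$ in $E$, we have $2^{e-1} \in (g-1)M$. Hence $c$ is
a coboundary on every cyclic subgroup. But if $c(g) = (g-1)a$ for all $g$, then
$-2a \in 2^{e-1}M$, so that $a$ is even and $c(w) = 0$. Thus the class of $c$
in $H^1(E,M)$ is non-zero. Let $H$ be the preimage of $E$ in $\Pi$. Inflation
is injective in degree $1$, and so we get a non-zero class in $H^1(H,M)$ which
vanishes on all cyclic subgroups. By Lemma \ref{lem:perm} (i), this rules
out $(*)$.
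\end{proof}

\section{Abelian quotient singularities}
\label{sec:sing}

In this section, the characteristic is zero. We first recall the link between
singularities and gerbes. A $K$-variety $X$ with quotient singularities is the
coarse moduli space of a unique smooth Deligne-Mumford stack $\cS$ which has
trivial stabilizers outside codimension $2$. By \cite[\S 6]{BV}, a point
$x \in X(K)$ lifts to a $K$-point of a resolution if and only if the residual
gerbe of $\cS$ at $x$ has a $K$-point.

Let $V$ be a faithful representation of a finite group $G$ without
pseudo-reflections. If $(X,x)$ is geometrically the singularity $(V/G,0)$, then
the tangent bundle of $\cS$ restricts to a twisted form of $V$ on the residual
gerbe. Every twisted form $(\cG,\cV)$ arises in this way: take for $\cS$ the
total space of $\cV$. Therefore \emph{$V/G$ has an $R$-singularity at the origin
if and only if $V$ is neutral}.

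For abelian groups, pseudo-reflections are removed as follows. A faithful
$d$-dimensional representation $V$ is given by a presentation $A = \bZ^d/L$,
the weights being the images of the basis vectors $e_i$. Let $a_i \bZ$ be the
$i$th projection of $L$, with $a_i > 0$, and let $\Delta$ be the diagonal matrix
with entries $a_i$. Then $L = \Delta L^\flat$, where the lattice
$L^\flat \subset \bZ^d$ projects onto each coordinate. The latter property
means that the representation $V^\flat$ of the group $G^\flat$ defined by
$L^\flat$ has no pseudo-reflections. As $\Delta$ identifies the two monoids of
invariant monomials, we have $V/G \simeq V^\flat/G^\flat$. So $V/G$ has an
$R$-singularity at the origin if and only if $V^\flat$ is neutral.

The main step towards Theorem \ref{thm:Rd} is the case of prime dimension:

\begin{lemma}\label{lem:code}
Let $p$ be a prime and $G = \bZ/n_1 \times \cdots \times \bZ/n_p$, where
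$n_1 \mid \cdots \mid n_p$ and $p$ divides $n_p/n_1$. Then $G$ has a faithful
representation $V$ of dimension $p$ such that $V^G = 0$ and $V^\flat$ is not
neutral.
\end{lemma}

\begin{proof}
Choose $r$ with $1 \leq r \leq p-1$ such that $p$ divides $n_{r+1}/n_r$. Set
$a_i = n_i$ for $i \leq r$, and $a_i = n_i/p$ for $i > r$; then
$a_1 \mid \cdots \mid a_p$. View $\bF_p^p$ as the space of functions on
$\bF_p = \{1,\ldots,p\}$. Let $C$ be the subspace of polynomial functions of
degree less than $r$, and $L^\flat$ its preimage in $\bZ^p$. As $C$ contains
the constants, $L^\flat$ projects onto each coordinate. Let $L = \Delta L^\flat$,
where $\Delta$ is the diagonal matrix with entries $a_i$.

By Lagrange interpolation, $L^\flat$ has a basis consisting of vectors
$e_i + \sum_{j > r} c_{ij} e_j$ for $i \leq r$, and of the $p e_j$ for $j > r$.
So $L$ has the basis
\[ n_i \Big( e_i + \sum_{j > r} \frac{a_j}{a_i}\, c_{ij} e_j \Big)
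\quad (i \leq r), \qquad n_j e_j \quad (j > r). \]
The vectors in parentheses, together with the $e_j$ for $j > r$, form a basis of
$\bZ^p$. Hence $\bZ^p/L \simeq \bZ/n_1 \times \cdots \times \bZ/n_p$, and $L$
defines a faithful representation $V$ of $G$. A non-zero element of $C$ has
at most $p-2$ zeros. Thus no $e_i$ lies in $L^\flat$. Since $e_i \in L$ would
force $a_i = 1$ and $e_i \in L^\flat$, we get $V^G = 0$.

The character group of $G^\flat$ is $M = \bF_p^p/C \neq 0$. The group $H$ of
translations of $\bF_p$ acts on $M$, and permutes the $p$ weights of $V^\flat$
transitively. If these weights coincide, then $S_p$ is empty and $f_p$ is not
surjective. Otherwise they are pairwise distinct, and $H$ is a subgroup of order
$p$ of $\Sigma$. The sum of the weights is the class of the constant function
$1$, which is zero. So $f_p$ vanishes on $\bZ_p[S_p]^H$, while $M^H \neq 0$.
By Lemma \ref{lem:perm} (i), $\Ker(f_p)$ is not a permutation $H$-module.
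In both cases, $V^\flat$ is not neutral by Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Rd}]
(i) Assume that $n_d/n_1$ is prime to $d!$, and consider a faithful
$d$-dimensional representation $V$, with lattice $L$. Then
$L \subset n_1 \bZ^d$, and so $n_1$ divides every $a_i$. Hence the order
$[\Delta \bZ^d : L]$ of $G^\flat$ divides
$[n_1 \bZ^d : L] = \prod_i (n_i/n_1)$, which is prime to $d!$. For $V^\flat$,
the target of $f_p$ is therefore zero when $p \leq d$. So $V^\flat$ is neutral
by Theorem \ref{thm:main}.

Assume instead that a prime $p \leq d$ divides $n_d/n_1$. Write
$G = G_1 \times G_2$, where $G_1$ is the product of the factors of index
$1, \ldots, p-1$ and $d$, and $G_2$ the product of the other $d-p$ factors.
Let $V_1$ be the representation of $G_1$ given by Lemma \ref{lem:code}, and $V_2$
any faithful representation of $G_2$ of dimension $d-p$. The representation
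$V = V_1 \oplus V_2$ of $G$ satisfies $V^\flat = V_1^\flat \oplus V_2^\flat$.
If $\cG$ carries a twisted form of $V_1^\flat$ and has no rational point, then
$\cG \times BG_2^\flat$ carries a twisted form of $V^\flat$ and has no rational
point. So $V^\flat$ is not neutral, and $G$ is not $R_d$.

(ii) By (i), there is a prime $p \leq d$ dividing $n_d/n_1$; we keep the above
notation. If $d = p$, or if $G_2$ is non-trivial, then we may choose $V_2$
without trivial weights. Then $V^G = 0$ and $V/G$ does not have an
$R$-singularity. In these cases, $\vert G \vert$ is not a prime which does not
divide $d$: either it is a multiple of $p = d$, or it is composite.

There remains the case where $d > p$ and $G_2$ is trivial. Then $n_{d-1} = 1$,
and $G$ is cyclic of some order $n$ divisible by $p$. If $n \neq p$, let $V$ have
the weight $1$ with multiplicity $p$ and the weight $p$ with multiplicity $d-p$.
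If $n = p$ divides $d$, let $V$ have the weight $1$ with multiplicity $d$.
Either way, $V$ is faithful, has no pseudo-reflections, and satisfies $V^G = 0$.
As $f_p$ is not surjective, $V$ is not neutral.

Finally, let $n = p$ be prime to $d$, and let $V$ be any $d$-dimensional
representation with $V^G = 0$. It has no pseudo-reflections, since $d \geq 2$.
Some weight has multiplicity prime to $p$, and the order of
$\Sigma \subset \bF_p^\times$ is prime to $p$. So $V$ is neutral by Theorem
\ref{thm:cyclic}.
\end{proof}

\begin{remark}\label{rem:albert}
An extension of Theorem \ref{thm:main} to non-abelian groups would meet
a classical problem on division algebras. Let $k = \bC$, let $G$ be the
Heisenberg group of order $p^3$ for an odd prime $p$, and let $V$ be the sum of
$p$ copies of a faithful irreducible representation $W$. Let
$\delta : H^1(K,G/\mu_p) \to H^2(K,\mu_p)$ be the connecting map of the central
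extension; its image consists of the classes of symbol algebras of degree $p$.

Consider a division algebra of degree $p$ over $K$, with class $\alpha$.
Pushing out the $\mu_p$-gerbe of $\alpha$ along the central embedding
$\mu_p \to G$, we obtain a gerbe $\cG$, which has a $K$-point if and only if
$\alpha$ is in the image of $\delta$. The tensor product of $W$ with a suitable
twisted vector bundle of rank $p$ is a twisted form of $V$ on $\cG$. So if $V$
is neutral, then all division algebras of degree $p$ over extensions of $\bC$
are cyclic. This is Albert's cyclicity problem, which to our knowledge is
settled only for $p \leq 5$ (see \cite{BVdB}).
\end{remark}

\end{document}
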